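\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Len}{\mathcal L}
\newcommand{\FQ}{\mathcal F_Q}
\newcommand{\ib}{\bar\imath}

\begin{document}

\title{Information gain bounded by excess stochastic Fisher information,\\
and the sharp Holevo--Fisher inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
What is the largest information gain that a given Fisher sensitivity can support when the prior is arbitrary? The known bound on the pointwise mutual information in terms of the stochastic Fisher information leads, on average, to $\log(1+\Len/2)$, where $\Len$ is the Fisher length of the parameter interval. We bound the posterior mean of the pointwise mutual information, outcome by outcome, through the excess of the stochastic Fisher information over a reference level. For every prior on the interval the average of this bound gives $\log(1+c_*\Len)$, where $c_*\approx0.3656$ is expressed through modified Bessel functions. We also show that a bound on the maximum of the pointwise mutual information cannot improve on $1/2$. For quantum measurements the new inequality holds with the conditional quantum Fisher information. The same constant bounds the Holevo information $\chi$, and there it is optimal: at quantum Fisher length $\Len$, the supremum of $e^{\chi}$ lies between $c_*\Len$ and $1+c_*\Len$. The slope is reached by a discrete prior on equally spaced nonorthogonal states. For classical models the best constant is confined to $[0.328,0.366]$.
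\end{abstract}

\maketitle

\section{INTRODUCTION}

The Fisher information (FI) $F(\theta)$ and its quantum version (QFI) $\FQ(\theta)$ are metrics on statistical models \cite{BC}. A model defined on an interval therefore has a length, $\Len=\int_a^bd\theta\sqrt{F(\theta)}$, which does not depend on the parametrization. This length can often be computed or bounded when global figures of merit cannot.

The mutual information (MI) is one such figure of merit, and bounds on it are used in neural coding \cite{BN}, metrology \cite{Lu} and private sensing \cite{RB}. Several of them involve the FI but need a regular prior. Efroimovich's inequality \cite{Efr} and the periodic bound of Lu \textit{et al.} \cite{Lu} contain the FI of the prior, and the extension of Aras \textit{et al.} \cite{Aras} treats log-concave priors. G\'orecki \textit{et al.} \cite{Gor} removed all conditions on the prior by proving
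\begin{equation}
I(X,\Theta)\le\log\left(1+\tfrac12\Len\right),
\label{eq:old}
\end{equation}
together with the same inequality for the Holevo information and the QFI. Ren \textit{et al.} \cite{Ren} have since carried it over to several parameters, again with the constant $1/2$. To our knowledge no smaller constant is known for arbitrary priors.

Melo \cite{Melo} showed that Eq.~\eqref{eq:old} descends from a statement about single outcomes. The pointwise mutual information (PMI) of an outcome is bounded by an integral of its stochastic Fisher information (SFI) or, for a quantum measurement, of its conditional QFI (CQFI). Both Refs.~\cite{Gor} and \cite{Melo} replace the likelihood by its maximum and control that maximum by total variation. It has remained open how much this step loses, and what the correct constant is.

Here we give an outcome-resolved inequality that avoids the maximum (Theorem~1). Its average improves Eq.~\eqref{eq:old} for every $\Len>0$ by replacing $1/2$ with $c_*\approx0.3656$ (Theorem~2). In the quantum setting we prove that $c_*$ is the best possible constant for the Holevo information (Theorem~3). All three results follow from a sharp bound on the entropy of states lying along a curve of given length.

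The paper proceeds as follows. Section~\ref{sec:pmi} presents the outcome-resolved bound, Sec.~\ref{sec:avg} its ensemble consequences and Sec.~\ref{sec:q} the quantum results. Section~\ref{sec:ex} constructs the models that limit any further improvement, and Sec.~\ref{sec:end} concludes. Appendix~\ref{app:A} handles general priors, and Appendix~\ref{app:B} proves the entropy bound.

\section{BOUNDS ON PMI}
\label{sec:pmi}

\subsection{Definitions and the constant}

For a likelihood $p(x|\theta)$ with prior-predictive distribution $p(x)$, the PMI and the SFI are
\begin{equation}
i(x,\theta)=\log\frac{p(x|\theta)}{p(x)},\qquad
\iota(x,\theta)=\left[\partial_\theta\log p(x|\theta)\right]^2 .
\end{equation}
Logarithms are natural, and sums over $x$ become integrals for continuous outcomes. We take $\sqrt{p(x|\theta)}$ to be absolutely continuous in $\theta$ and read $p\,\iota$ as $4(\partial_\theta\sqrt p)^2$. We assume that $F=\sum_xp\,\iota$ is continuous. The prior may be any probability measure.

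The information gained from the outcome $x$ is the posterior mean of its PMI,
\begin{equation}
\ib(x)=\int p(d\theta|x)\,i(x,\theta),\qquad I(X,\Theta)=\sum_xp(x)\,\ib(x).
\end{equation}
It is the relative entropy of the posterior with respect to the prior. We set $p(x)\ib(x)=0$ when $p(x)=0$.

In terms of the modified Bessel functions $I_0$ and $I_1$, define
\begin{equation}
r(\kappa)=\frac{I_1(\kappa)}{I_0(\kappa)},\quad
d(\kappa)=\arccos r(\kappa),\quad
M(\kappa)=I_0(\kappa)e^{-\kappa r(\kappa)},\quad
c_*=\max_{\kappa>0}\frac{M(\kappa)}{2d(\kappa)} .
\label{eq:c}
\end{equation}
The maximum is attained at a single point $\kappa_*\approx1.02$, and $0.3655<c_*<0.3658$ (Appendix~\ref{app:B}).

\subsection{Classical bound}

For priors on $[a,b]$, Theorem~1 of Ref.~\cite{Melo} reads
\begin{equation}
i(x,\theta)\le\log\frac{p(x|a)+p(x|b)+\int_a^bd\theta'\,p(x|\theta')\sqrt{\iota(x,\theta')}}{2p(x)} .
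\label{eq:melo}
\end{equation}
In our bound the SFI enters only through its deviation from a reference level $\Phi$.

\textit{Theorem 1.} Fix a prior on $[a,b]$, a continuous function $\Phi>0$ on $[a,b]$, and $\epsilon>0$. There are a bounded function $\beta\ge0$ and a finite signed measure $h$ on $[a,b]$ such that, for every likelihood and every outcome,
\begin{equation}
p(x)\,\ib(x)\le\int h(d\theta)\,p(x|\theta)
+\int_a^bd\theta\,\beta(\theta)\,p(x|\theta)\left[\iota(x,\theta)-\Phi(\theta)\right],
\label{eq:T1}
\end{equation}
and
\begin{equation}
h([a,b])\le\log\left(1+c_*\int_a^bd\theta\sqrt{\Phi(\theta)}\right)+\epsilon .
\label{eq:T1mass}
\end{equation}
If the prior has finite support one can take $\epsilon=0$, with $h$ and $\beta$ given by Eq.~\eqref{eq:hbeta}.

\textit{Remark 1 (the posterior mean is needed).} Let $p(x|\theta)=\frac12e^{-|x-\theta|}$ with a uniform prior on $[0,\Len]$, so that $F=1$. For $x\in[0,\Len]$ one has $p(x)\le1/\Len$ and $\max_\theta p(x|\theta)=1/2$. For other $x$ one has $p(x)\le\max_\theta p(x|\theta)/\Len$. Hence $\max_\theta i(x,\theta)\ge\log(\Len/2)$ for every outcome. A ceiling on the PMI that is independent of $\theta$, such as Eq.~\eqref{eq:melo}, can therefore never yield a constant below $1/2$.

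\subsection{Derivation}

Theorem~1 relies on the following lemma, which is proved in Appendix~\ref{app:B}.

\textit{Lemma 1.} Let $\Gamma$ be a real positive semidefinite $n\times n$ matrix with unit trace and positive diagonal. Then
\begin{equation}
S(\Gamma):=-\Tr\Gamma\log\Gamma\le\log\left(1+2c_*\ell\right),\qquad
\ell=\sum_{j=1}^{n-1}\arccos\frac{\Gamma_{j,j+1}}{\sqrt{\Gamma_{jj}\Gamma_{j+1,j+1}}} .
\label{eq:lemma}
\end{equation}

Suppose the prior has weights $q_j>0$ at $\theta_1<\dots<\theta_n$. Put
\[
s(\theta)=\tfrac12\int_a^\theta\sqrt\Phi,\qquad
d_j=\min\{s(\theta_{j+1})-s(\theta_j),\,\pi/2\}.
\]
Let $\Gamma$ maximize $S$ among real positive semidefinite matrices with
\begin{equation}
\Gamma_{jj}=q_j,\qquad\Gamma_{j,j+1}=\sqrt{q_jq_{j+1}}\cos d_j .
\end{equation}
One such matrix is positive definite, namely the covariance of a Gaussian Markov chain with these entries. Since $-\gamma\log\gamma$ has infinite slope at $0$, the maximizer is positive definite too. Stationarity in the free entries says that $J=\log\Gamma$ is tridiagonal. Conjugating by a diagonal matrix of signs shows that $(e^J)_{j,j+1}$ has the same sign as $J_{j,j+1}$. Thus $J_{j,j+1}\ge0$, with equality when $d_j=\pi/2$.

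Let $u$ be the unit vector with entries $u_j=\sqrt{p(\theta_j|x)}$. The quantum relative entropy of $uu^{\mathsf T}$ with respect to $\Gamma$ cannot increase when off-diagonal entries are erased. Therefore
\begin{equation}
\ib(x)=\sum_ju_j^2\log\frac{u_j^2}{q_j}\le-u^{\mathsf T}Ju .
\label{eq:dp}
\end{equation}
Probability amplitudes were used in a similar way in Ref.~\cite{Lu}.

Now regard $\varphi=\sqrt{p(x|\theta)}$ as a function of $s$, with values $\varphi_j$ at the nodes. On an interval shorter than $\pi$, the integral of $\varphi'^2-\varphi^2$ at fixed end values is smallest when $\varphi''=-\varphi$. For $d_j<\pi/2$ this gives
\begin{equation}
\frac{(\varphi_j^2+\varphi_{j+1}^2)\cos d_j-2\varphi_j\varphi_{j+1}}{\sin d_j}
\le\int_{s(\theta_j)}^{s(\theta_{j+1})}ds\,(\varphi'^2-\varphi^2)
=\int_{\theta_j}^{\theta_{j+1}}d\theta\,\frac{p(x|\theta)\,(\iota-\Phi)}{2\sqrt\Phi}.
\label{eq:wirt}
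\end{equation}
Multiply Eq.~\eqref{eq:dp} by $p(x)$, note that $\sqrt{p(x)}\,u_j=\sqrt{q_j}\,\varphi_j$, and eliminate $\varphi_j\varphi_{j+1}$ with Eq.~\eqref{eq:wirt}. The result is Eq.~\eqref{eq:T1} with
\begin{equation}
h=-\sum_j(\Gamma\log\Gamma)_{jj}\,\delta_{\theta_j},\qquad
\beta(\theta)=\frac{J_{j,j+1}\sqrt{q_jq_{j+1}}\,\sin d_j}{2\sqrt{\Phi(\theta)}}
\quad\text{on }(\theta_j,\theta_{j+1}),
\label{eq:hbeta}
\end{equation}
and $\beta=0$ elsewhere. If $p(x)=0$, all $\varphi_j$ vanish and Eq.~\eqref{eq:wirt} alone gives Eq.~\eqref{eq:T1}. The total mass of $h$ is $S(\Gamma)$, and $2\ell\le\int_a^b\sqrt\Phi$. Lemma~1 then gives Eq.~\eqref{eq:T1mass} with $\epsilon=0$. Other priors are reduced to this case in Appendix~\ref{app:A}.

\subsection{Discussion}

The weights $h$ and $\beta$ come from a finite convex problem that involves only the prior and $\Phi$. They can be fixed before the measurement is chosen. When $\Phi=F$, the last term of Eq.~\eqref{eq:T1} sums to zero over outcomes. It raises the ceiling for unusually sensitive records and lowers it for insensitive ones.

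\section{IMPROVING THE AVERAGE BOUNDS}
\label{sec:avg}

\textit{Theorem 2.} For every prior on $[a,b]$,
\begin{equation}
I(X,\Theta)\le\log\left(1+c_*\int_a^bd\theta\sqrt{F(\theta)}\right).
\label{eq:T2}
\end{equation}
For a prior on the real line, let $f\ge0$ be absolutely continuous, vanish at $\pm\infty$, and have a logarithm that is integrable under the prior. Then
\begin{equation}
I(X,\Theta)\le\log\int d\theta\left(c_*f\sqrt F+\tfrac12|\dot f|\right)-\langle\log f(\theta)\rangle .
\label{eq:T2f}
\end{equation}

\textit{Proof.} Take $\Phi=F+\epsilon$ and sum Eq.~\eqref{eq:T1} over $x$. The first term gives $h([a,b])$ and the second is nonpositive. Letting $\epsilon\to0$ proves Eq.~\eqref{eq:T2}.

For Eq.~\eqref{eq:T2f}, call the integral $\mathcal N$ and assume it is finite. Given $\theta$, draw a height $y$ uniformly from $(0,f(\theta))$. Let $Z$ consist of $y$ and the component of $\{f>y\}$ that contains $\theta$, and let $\Len_Z$ be the Fisher length of that component. As reference measure for $Z$ take $dy$ times counting measure on components. Then $Z$ has conditional density $1/f(\theta)$ on its support, and by the coarea formula $(1+c_*\Len_z)/\mathcal N$ is a probability density. The MI is at most the mean relative entropy to any fixed distribution, so
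\[
I(Z,\Theta)\le\log\mathcal N-\langle\log f\rangle-\langle\log(1+c_*\Len_Z)\rangle .
\]
Conditioning on $Z$ changes the prior but not the likelihood. Equation~\eqref{eq:T2} therefore gives $I(X,\Theta|Z)\le\langle\log(1+c_*\Len_Z)\rangle$. Finally, $I(X,\Theta)\le I(Z,\Theta)+I(X,\Theta|Z)$. \hfill$\square$

For large $\Len$, Eq.~\eqref{eq:T2} lies below Eq.~\eqref{eq:old} by $-\log(2c_*)\approx0.31$ nats. The lower bound on the Bayesian mean-square error in Ref.~\cite{Gor} is proportional to $e^{-2I}$, so it grows by a factor approaching $(2c_*)^{-2}\approx1.87$.

When $f$ is the prior density, Eq.~\eqref{eq:T2f} is the counterpart of the bound with integrand $\frac12(Ff^2+\dot f^2)^{1/2}$ in Refs.~\cite{Gor,Melo}. It is the stronger of the two whenever $\int|\dot f|<(1-2c_*)\int f\sqrt F$. For a fixed prior of bounded variation, this holds after enough repetitions of an informative experiment.

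\section{QUANTUM GENERALIZATION}
\label{sec:q}

\subsection{The conditional QFI and the Holevo information}

Let $\rho_\theta$ be a continuously differentiable family of states with symmetric logarithmic derivative $L_\theta$ and continuous QFI. A fixed POVM $\{\Pi_x\}$ gives $p(x|\theta)=\Tr(\Pi_x\rho_\theta)$. The CQFI is defined by $p(x|\theta)f_{Q,x}(\theta)=\Tr(\Pi_xL_\theta\rho_\theta L_\theta)$. It satisfies \cite{Melo}
\begin{equation}
\iota(x,\theta)\le f_{Q,x}(\theta),\qquad\sum_xp(x|\theta)f_{Q,x}(\theta)=\FQ(\theta).
\label{eq:cqfi}
\end{equation}
The Holevo information is the mean relative entropy $\chi=\langle D(\rho_\theta\|\langle\rho_\theta\rangle)\rangle$, and it bounds the MI of every POVM. We write $\Len_Q=\int_a^bd\theta\sqrt{\FQ}$.

\subsection{Quantum bounds}

\textit{Theorem 3.} (i) For every POVM and every outcome, Eq.~\eqref{eq:T1} holds with $f_{Q,x}$ in place of $\iota$, with the same $h$ and $\beta$.

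(ii) For every prior on $[a,b]$,
\begin{equation}
\chi\le\log\left(1+c_*\Len_Q\right).
\label{eq:T3}
\end{equation}

(iii) For every $\Len>0$ there are a smooth finite-dimensional family with $\Len_Q=\Len$ and a prior for which $\chi\ge\log(c_*\Len)$. Hence $c_*$ is the smallest constant for which (ii) holds.

\textit{Proof.} Part (i) follows from Eq.~\eqref{eq:cqfi} because $\beta\ge0$. Part (iii) is proved in Sec.~\ref{sec:chain}.

For (ii), first let the prior have weights $q_j>0$ at $\theta_1<\dots<\theta_n$. The Bures angle between two states of the family is at most half the QFI length between them \cite{BC,Taddei}:
\[
d_j:=\arccos\bigl\|\sqrt{\rho_{\theta_j}}\sqrt{\rho_{\theta_{j+1}}}\bigr\|_1
\le\tfrac12\int_{\theta_j}^{\theta_{j+1}}d\theta\sqrt{\FQ}.
\]
By Uhlmann's theorem \cite{Uhl} we can choose purifications, one after another, with $\langle\psi_j|\psi_{j+1}\rangle=\cos d_j$. Discarding the purifying system cannot increase $\chi$. Thus $\chi\le S(\Gamma)$ for the Gram matrix $\Gamma_{jl}=\sqrt{q_jq_l}\langle\psi_j|\psi_l\rangle$, which has the same nonzero spectrum as $\sum_jq_j|\psi_j\rangle\langle\psi_j|$. Concavity and $S(\Gamma)=S(\Gamma^{\mathsf T})$ give $S(\Gamma)\le S(\operatorname{Re}\Gamma)$. Lemma~1 applied to $\operatorname{Re}\Gamma$ yields Eq.~\eqref{eq:T3}.

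For a general prior, round $\theta$ to finer and finer grids. The bound passes to the limit by lower semicontinuity of the relative entropy and Fatou's lemma. \hfill$\square$

\textit{Remark 2 (achievability).} With coding and joint measurements on many separately modulated probes, the MI per probe can approach $\chi$ \cite{HSW}. The constant $c_*$ is therefore also optimal for the classical records obtained in that way.

\textit{Remark 3 (several parameters).} For independent parameters on intervals, the chain rule bounds $\chi$ by the sum of the Holevo informations about each $\theta_k$ given the others. Equation~\eqref{eq:T3} and Jensen's inequality then give $\chi\le\sum_k\log(1+c_*\Len_k)$. Here $\Len_k$ is the length computed from the $k$th diagonal entry of the QFI matrix, averaged over the other parameters. This replaces $1/2$ by $c_*$ in the separable bound of Ref.~\cite{Ren}.

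\section{EXAMPLES}
\label{sec:ex}

\subsection{An optimal chain of pure states}
\label{sec:chain}

Let $\omega(\phi)=e^{\kappa_*\cos\phi}/I_0(\kappa_*)$, a probability density with respect to $d\phi/2\pi$. Give equal prior weight to the $n$ wave functions
\begin{equation}
\psi_j(\phi)=e^{\mathrm ij\phi}\sqrt{\omega(\phi)},\qquad j=1,\dots,n .
\end{equation}
Neighbors have overlap $r(\kappa_*)$. Joining them by geodesics gives a curve of QFI length $2(n-1)d(\kappa_*)$ in an $n$-dimensional space. A parametrization that comes to rest at each corner makes the family smooth.

The matrix $T_{jl}=\langle\psi_j|\psi_l\rangle$ is the compression of multiplication by $\omega$ to $n$ Fourier modes. Its eigenvalues are $\int\omega|e_k|^2d\phi/2\pi$, where the normalized eigenfunctions obey $\sum_k|e_k(\phi)|^2=n$. Jensen's inequality gives
\[
\Tr T\log T\le n\int\frac{d\phi}{2\pi}\,\omega\log\omega=-n\log M(\kappa_*) .
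\]
Hence $\chi=S(T/n)\ge\log[nM(\kappa_*)]$. Given $\Len$, take $n=\lfloor\Len/2d(\kappa_*)\rfloor+1$ and prolong the curve to length $\Len$. Then $e^\chi\ge c_*\Len$, which proves Theorem~3(iii).

The optimal spacing is $d(\kappa_*)\approx63^\circ$. Mutually orthogonal states give only the slope $1/\pi\approx0.318$. The continuum limit $\kappa\to\infty$ gives $\sqrt{e/8\pi}\approx0.329$, the slope that appears in Ref.~\cite{Lu} for a uniform periodic prior.

\subsection{A binary readout}

Let $x\in\{0,1\}$ with $p(1|\theta)=\theta\in[\delta,1-\delta]$, and put equal weight on the two endpoints. Then
\[
\Len=\pi-4\arcsin\sqrt\delta,\qquad e^{I}=2\delta^\delta(1-\delta)^{1-\delta}.
\]
At $\delta=0.004$ these equal $2.8884$ and $1.9485$, so $(e^I-1)/\Len>0.328$. The constant in Eq.~\eqref{eq:T2} therefore cannot be lowered to $0.328$. In particular, the value $1/\pi$ suggested by perfectly distinguishable outcomes is too small even classically.

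\section{DISCUSSION AND CONCLUSIONS}
\label{sec:end}

The information gained from each outcome is controlled by the excess of its SFI or CQFI. Averaging this relation lowers the constant of the prior-free MI--FI inequality from $1/2$ to $c_*$. For the Holevo information this settles the constant, and it fixes the largest $e^\chi$ at any length to within an additive unit.

Three limits on the scope should be noted. First, Theorem~1 concerns the posterior mean of the PMI, and Eq.~\eqref{eq:melo} remains the appropriate bound on its maximum (Remark~1). Second, for smooth priors and large FI, prior-dependent inequalities \cite{Efr,Aras,Lu} can be stronger than ours. Third, we have not determined the best constant for classical models, and have only placed it in $[0.328,0.366]$. Finding it would require an improvement of the step in Eq.~\eqref{eq:dp}.

\appendix

\section{Proof of Theorem 1 for arbitrary priors}
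\label{app:A}

Let $\Len=\int_a^b\sqrt\Phi$. Divide $[a,b]$ into $n\ge2$ disjoint intervals $C_j$ with $\int_{C_j}\sqrt\Phi=\Len/n$. Keep those with prior weight $q_j>0$ and choose $\theta_j\in C_j$. For fixed $x$, put $p_j=p(x|\theta_j)$ and $p_0=\sum_jq_jp_j$, and let $\bar p_j$ be the prior mean of $p(x|\theta)$ on $C_j$.

As in Ref.~\cite{Melo}, the oscillation of the likelihood on $C_j$ is at most
\begin{equation}
o_j=\int_{C_j}d\theta\,p(x|\theta)\sqrt\iota
\le\int_{C_j}d\theta\,p(x|\theta)\left[\sqrt\Phi+\frac{\iota-\Phi}{2\sqrt\Phi}\right].
\label{eq:osc}
\end{equation}
Suppose $p(x)>0$ and set $g_j=\log[1/n+\bar p_j/p(x)]$. Then $|g_j|\le\log(n/q_j)$ and $\sum_jq_je^{g_j}=1+1/n$. On cells with $\bar p_j>0$ we have $\log[p(x|\theta)/\bar p_j]\le o_j/\bar p_j$. It follows that
\begin{align}
p(x)\ib(x)&\le\sum_jq_j(\bar p_jg_j+o_j)
\le\sum_jq_jp_jg_j+\sum_jq_j\Bigl(1+\log\frac n{q_j}\Bigr)o_j\nonumber\\
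&\le\sum_jq_jp_j\log\frac{p_j}{p_0}+\frac{p_0}n+\sum_jq_j\Bigl(1+\log\frac n{q_j}\Bigr)o_j ,
\end{align}
where the last step is Gibbs' inequality. The final expression is nonnegative, so the bound also holds when $p(x)=0$.

The first sum is the left side of Eq.~\eqref{eq:T1} for the discrete prior $\{q_j\}$, which has already been bounded. By Eq.~\eqref{eq:osc}, the other terms are bounded by expressions of the form required in Eq.~\eqref{eq:T1}. They add at most $[1+\Len(1+2\log n)]/n$ to the mass of $h$, which is below $\epsilon$ for large $n$. \hfill$\square$

\section{Proof of Lemma 1}
\label{app:B}

Throughout, $\lambda=2c_*$ and $\eta(\gamma)=\gamma-\gamma\log\gamma$. We assume that the lemma fails and study the worst violations. Gluing such a violation to its mirror image at least doubles its size, so there would be long chains that violate the bound in proportion to their number of sites. We then find the limiting spectrum of long extremal chains and show that this is impossible.

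\subsection{The value of the constant}

The Bessel ratio is increasing and obeys $r'=1-r/\kappa-r^2$. Hence $d'<0$ and
\[
\bigl(\log(M/d)\bigr)'=(\kappa d\sin d-1)\,d'/d .
\]
Wherever $\kappa d\sin d=1$, the logarithmic derivative of $\kappa d\sin d$ equals $d/\sin d-(\sin d)/d>0$. The value $1$ is therefore taken at most once, and $M/d$ has its maximum there. The power series of $I_0$ and $I_1$ give
\[
\begin{array}{c|ccc}
\kappa&r&d&\kappa d\sin d\\\hline
1&0.44639&1.10807&0.9915\\
1.03&0.45692&1.09627&1.0044
\end{array}
\qquad\text{and}\qquad \frac{M(1)}{d(1)}=0.73118 .
\]
So $1<\kappa_*<1.03$. On this range $1-\kappa d\sin d<0.025$, and $\log d$ varies by less than $0.011$. Consequently $0.7311<\lambda<0.7315$, and $\lambda^2/4<0.134$.

\subsection{Extremal chains}

The function $(1+y)e^{-y/2}$ decreases for $y>1$ and equals $\sqrt2\lambda$ at some $y_0\in(2,2.4)$. Put $\gamma_0=e^{-y_0}$ and
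\begin{equation}
\tilde\eta(\gamma)=\lambda\sqrt{2\gamma}\quad(\gamma<\gamma_0),\qquad
\tilde\eta(\gamma)=\eta(\gamma)\quad(\gamma\ge\gamma_0).
\end{equation}
This function is continuous, and $\eta\le\tilde\eta\le1$. The modification will exclude small eigenvalues.

A \textit{chain} consists of real unit vectors $\psi_1,\dots,\psi_n$ and masses $m_j\ge0$. It has Gram matrix $\Gamma_{jl}=\sqrt{m_jm_l}\,\psi_j\cdot\psi_l$, angles $d_j=\arccos(\psi_j\cdot\psi_{j+1})$ and length $\ell=\sum_jd_j$. Define
\begin{equation}
E_N=\max\left\{\Tr\tilde\eta(\Gamma)-\lambda\ell:\ n\le N\right\}.
\end{equation}
The maximum exists because the objective tends to $-\infty$ with the total mass. A matrix of unit trace and entropy $S$ satisfies $\Tr\eta(e^S\Gamma)=e^S$. It therefore suffices to prove $E_N\le1$ for all $N$.

Suppose $E_N>1$, and call a maximizer with the fewest sites \textit{extremal}. Since $n\ge E_N$, we have $n\ge2$. A massless site could be deleted, coincident neighbors could be merged, and an obtuse angle could be reduced by reversing all later vectors. Hence $m_j>0$ and $0<d_j\le\pi/2$, and $\ell$ is a smooth function of $\Gamma$ nearby. Moreover $\Gamma$ is positive definite. Otherwise, adding $\epsilon$ times the identity would gain $\lambda\sqrt{2\epsilon}-O(\epsilon)$.

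Differentiation gives $\lambda\,\delta\ell=-\Tr(J\,\delta\Gamma)$, where $J$ is the symmetric tridiagonal matrix with
\begin{equation}
t_j:=J_{j,j+1}=\frac{\lambda}{2\sqrt{m_jm_{j+1}}\sin d_j},\qquad
J_{jj}=-\frac{\lambda(\cot d_{j-1}+\cot d_j)}{2m_j}.
\label{eq:J}
\end{equation}
Terms that refer to missing edges are omitted. Since $t_j>0$, $J$ is a Jacobi matrix. Note that $J\Gamma$ has zero diagonal.

If $\gamma_0$ is an eigenvalue of $\Gamma$, replace $\tilde\eta$ near it by its smooth minorant $\eta$. The chain remains a local maximizer. Stationarity then shows that $J$ is a function of $\Gamma$. Let $\mu_1<\dots<\mu_n$ be the eigenvalues of $J$, and $\gamma_k$ those of $\Gamma$ on the same eigenvectors. Then
\begin{equation}
\mu_k=\log\gamma_k\quad(\gamma_k\ge\gamma_0),\qquad
\mu_k=-\lambda/\sqrt{2\gamma_k}\quad(\gamma_k<\gamma_0).
\label{eq:stat}
\end{equation}

\subsection{A conservation law and its spectral form}

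Consider any Jacobi matrix $J$ and any positive definite $\Gamma$ commuting with it, such that $Y=J\Gamma$ has zero diagonal. Read off $m_j$ and $d_j$ from $\Gamma$, and put $\zeta_j=t_j\sqrt{m_jm_{j+1}}\sin d_j$. Eliminating $J_{jj}$ by means of $Y_{jj}=0$ gives
\[
m_jt_jY_{j,j+1}=\zeta_j^2+X_j,\qquad m_jt_{j-1}Y_{j,j-1}=\zeta_{j-1}^2+X_j ,
\]
where $X_j=t_{j-1}t_j(m_j\Gamma_{j-1,j+1}-\Gamma_{j-1,j}\Gamma_{j,j+1})$ and $X_1=0$. Since $Y$ is symmetric, $\zeta_j$ is independent of $j$ exactly when $t_jY_{j,j+1}$ is. Thus the equations
\begin{equation}
Y_{jj}=0,\qquad t_jY_{j,j+1}=\nu/2\qquad\text{for all }j
\label{eq:freud}
\end{equation}
hold if and only if $J$ has the form \eqref{eq:J} with $\lambda$ replaced by $\sqrt{2\nu m_1}$. An extremal chain satisfies them with
\begin{equation}
\nu=\lambda^2/(2m),\qquad m:=m_1 .
\end{equation}
The conserved quantity is analogous to the Joachimsthal integral of billiards in quadrics \cite{DR}. Equations~\eqref{eq:freud} are an autonomous version of Freud's equations \cite{Freud}.

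We use standard facts about Jacobi matrices \cite{Teschl,dBG}. They are smoothly parametrized by their eigenvalues $\mu_k$ and weights $w_k>0$, the squared first components of the eigenvectors, with $\sum_kw_k=1$. With $P(z)=\det(z-J)$ and $\tau=\prod_jt_j$,
\[
G(z):=(z-J)^{-1}_{11}=\sum_k\frac{w_k}{z-\mu_k},\qquad
K(z):=(z-J)^{-1}_{1n}=\frac{\tau}{P(z)} .
\]
The residues of $K$, and the normalization of the last components, give $\tau^{-2}=\sum_k[w_kP'(\mu_k)^2]^{-1}$.

Equations~\eqref{eq:freud} state that $\Tr(Y\delta J)=\nu\,\delta\log\tau$ for all variations of $J$ among Jacobi matrices. The left side equals $\sum_k\mu_k\gamma_k\,\delta\mu_k$. Varying $w$ and then $\mu$ shows that they are equivalent to
\begin{equation}
w_k=\frac{\tau}{|P'(\mu_k)|},\qquad
\mu_k\gamma_k=-\nu\frac{\partial}{\partial\mu_k}\log\sum_l\frac1{|P'(\mu_l)|}
=\nu\sum_{l\ne k}\frac{w_k+w_l}{\mu_k-\mu_l}.
\label{eq:gas}
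\end{equation}
These are the known weights of a mirror-symmetric Jacobi matrix \cite{dBG}. In particular $K(z)=\sum_k(-1)^{n-k}w_k/(z-\mu_k)$. Comparing the constant terms of this expression and of $\tau/P$ at $z=\mu_k$ turns Eq.~\eqref{eq:gas} into
\begin{equation}
\mu_k\gamma_k=2\nu\sum_{l-k\ \mathrm{odd}}\frac{w_l}{\mu_k-\mu_l}.
\label{eq:parity}
\end{equation}

We claim that an extremal chain has $\gamma_1\le\dots\le\gamma_n$. Keep $\nu$ fixed and let $(\gamma_k)$ range over all positive vectors. On the region $\mu_1<\dots<\mu_n$, the function
\[
\tfrac12\sum_k\gamma_k\mu_k^2+\nu\log\sum_l|P'(\mu_l)|^{-1}
\]
has positive definite Hessian, because each $-\log|P'(\mu_l)|$ is convex. It diverges at the boundary and at infinity. So it has a unique critical point, which depends smoothly on $\gamma$.

Through Eq.~\eqref{eq:gas}, this critical point defines a smooth family of solutions $(J,\Gamma)$ of Eq.~\eqref{eq:freud} that contains the extremal chain. Along the family,
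\[
\partial\ell/\partial\gamma_k=-\mu_k/\sqrt{2\nu m_1}.
\]
If $\gamma_k>\gamma_l$ for some $k<l$, then $\ell$ strictly decreases along the segment that exchanges these two entries. At its end we obtain a shorter chain with the same spectrum, a contradiction.

\subsection{Uniform estimates}

For an extremal chain, $Y_{11}=0$ and Eq.~\eqref{eq:stat} give
\[
m=\sum_kw_k\gamma_k(1-\mu_k)\le1 .
\]
The inequality is strict if $\gamma_1<\gamma_0$.

If $n\ge3$, then $K(z)=O(z^{-3})$. The weights $2w_l$ with $l$ even then form a probability distribution with mean $J_{11}\le0$. By Eq.~\eqref{eq:parity} and Jensen's inequality, $-\mu_1\gamma_1\ge\nu/(J_{11}-\mu_1)$. If $n=2$, then $w_1=w_2=1/2$ and $\mu_2\gamma_2=-\mu_1\gamma_1=\nu/(\mu_2-\mu_1)$. Hence
\begin{equation}
\mu_1^2\gamma_1\ge\nu\quad(n\ge3),\qquad
\mu_1^2\gamma_1=\frac{\lambda^2\gamma_2}{(\gamma_1+\gamma_2)^2}\quad(n=2).
\label{eq:low}
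\end{equation}

Suppose $\gamma_1<\gamma_0$. Then $\mu_1^2\gamma_1=\lambda^2/2<\nu$, which is impossible for $n\ge3$. For $n=2$ we would have $\gamma_1<0.14$ and $0<\mu_2\gamma_2=\lambda\sqrt{\gamma_1/2}<0.2$. This forces $1<\gamma_2<1.2$ and $\gamma_2/(\gamma_1+\gamma_2)^2>1/2$, again contradicting Eq.~\eqref{eq:low}. By the ordering just proved, all $\gamma_k\ge\gamma_0$. Therefore
\begin{equation}
\Gamma=e^J,\qquad\mu_1>-2.4,\qquad
E_N=\Tr\eta(\Gamma)-\lambda\ell=\Tr e^J-\lambda\ell .
\label{eq:exp}
\end{equation}
We also have $m>0.49$. For $n\ge3$ this follows from $\nu\le\mu_1^2e^{\mu_1}\le4e^{-2}$, and for $n=2$ from $m>\gamma_2/2>1/2$.

Let $v(z)=ze^z$. Comparing residues and using Eq.~\eqref{eq:parity} gives
\begin{equation}
\sum_k\frac{w_kv(\mu_k)}{z-\mu_k}=\frac\nu2\left(G^2-K^2\right).
\label{eq:loop}
\end{equation}
Equivalently,
\begin{equation}
(v-\nu G)^2=v^2-2\nu W+\nu^2K^2,\qquad
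W(z)=\sum_kw_k\frac{v(z)-v(\mu_k)}{z-\mu_k}.
\label{eq:quad}
\end{equation}
We draw three consequences.

\textit{(a) The first row of $\Gamma$.} Put $g(s)=(e^{sJ})_{11}$ and $\tilde g(s)=(e^{sJ})_{1n}$, both nonnegative for $s\ge0$. The function $g$ is convex with $g(0)=1$ and $g'(1)=0$, so $g\le1$ on $[0,1]$. The inverse Laplace transform of Eq.~\eqref{eq:loop} is
\[
g'(1+s)=\tfrac\nu2\,(g*g-\tilde g*\tilde g)(s),
\]
where $*$ is convolution on $[0,s]$. The right side is at most $\nu s/2$ for $s\le1$. Integrating,
\begin{equation}
(\Gamma^2)_{11}=g(2)\le m+\nu/4 .
\label{eq:g2}
\end{equation}

\textit{(b) The top eigenvalue.} For $z\ge0$,
\[
W(z)=m+z\int_0^1ds\,e^{z(1-s)}g(s)\le e^z .
\]
We have $\mu_n>0$ because $Y_{11}=0$. On $(\mu_n,\infty)$ the function $v-\nu G$ runs from $-\infty$ to $+\infty$. At one of its zeros, Eq.~\eqref{eq:quad} gives $z^2e^z\le2\nu$. Hence $\mu_n^2e^{\mu_n}<2\nu$.

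\textit{(c) The end mass.} Expanding Eq.~\eqref{eq:loop} at infinity gives
\[
\sum_kw_k\mu_k^2e^{\mu_k}=\nu/2,\qquad\sum_kw_k\mu_k^3e^{\mu_k}=\nu J_{11}.
\]
The functions
\[
\vartheta_2(\mu)=\frac{e^{-\mu}-1+\mu}{\mu^2}=\int_0^1ds\,(1-s)e^{-s\mu},\qquad
\vartheta_1(\mu)=\frac{1-e^{-\mu}}{\mu}=\int_0^1ds\,e^{-s\mu}
\]
are positive, decreasing and convex. Together with $Y_{11}=0$, the two moments imply
\begin{equation}
1-m=\sum_kw_k\mu_k^2e^{\mu_k}\vartheta_2(\mu_k),\qquad
0=\sum_kw_k\mu_k^2e^{\mu_k}\left[\nu\vartheta_1(\mu_k)+\mu_k\right].
\label{eq:mom}
\end{equation}
Since $\vartheta_2(-2.4)<1.324$, the first identity gives $m(1-m)<0.134\times1.324$. With $m>0.49$ this forces $m>0.769$. Then $\nu<0.35$, and (b) gives $\mu_n<2/3$.

Now add half of the second identity in Eq.~\eqref{eq:mom} to the first. The convex function $\vartheta_2+\frac12(\nu\vartheta_1+\mu)$ is below $0.87$ at both $\mu=-2.4$ and $\mu=2/3$, and hence on the whole spectrum. So $m(1-m)<0.134\times0.87$. Altogether, every extremal chain satisfies
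\begin{equation}
0.86<m\le1,\qquad\lambda^2/2\le\nu<0.35,\qquad-2.4<\mu_k<2/3 .
\label{eq:apriori}
\end{equation}

\subsection{Doubling a chain}

We show that
\begin{equation}
E_{2N}-1\ge2(E_N-1).
\label{eq:double}
\end{equation}
Separate the first site of the extremal chain by writing $\Gamma=\left(\begin{smallmatrix}m&\bm b^{\mathsf T}\\\bm b&\Gamma'\end{smallmatrix}\right)$. Join two copies at that site and give it the mass $\xi m$, where $2-\sqrt2\le\xi\le1$. For a symmetric matrix $C$ of overlaps between the copies, the Gram matrix is
\[
\hat\Gamma=\begin{pmatrix}\Gamma'&\sqrt\xi\,\bm b&C\\
\sqrt\xi\,\bm b^{\mathsf T}&\xi m&\sqrt\xi\,\bm b^{\mathsf T}\\
C&\sqrt\xi\,\bm b&\Gamma'\end{pmatrix}\cong\Gamma_+\oplus\Gamma_-,
\]
where
\[
\Gamma_+=\begin{pmatrix}\xi m&\sqrt{2\xi}\,\bm b^{\mathsf T}\\\sqrt{2\xi}\,\bm b&\Gamma'+C\end{pmatrix},\qquad
\Gamma_-=\Gamma'-C .
\]
When the first copy is traversed backwards, this is a chain with $2n-1$ sites and length $2\ell$.

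Positivity means $2\bm b\bm b^{\mathsf T}/m-\Gamma'\le C\le\Gamma'$. This is a compact convex set that does not depend on $\xi$ and contains $\bm b\bm b^{\mathsf T}/m$ in its interior. Choose $C$ to maximize the strictly concave function $\Tr\eta(\hat\Gamma)$. The maximizer is unique and thus continuous in $\xi$. It is interior because $\eta'(0^+)=\infty$. Stationarity says that $\log\Gamma_-$ is the lower block of $A:=\log\Gamma_+$.

Put $D_u=\operatorname{diag}(\sqrt u,1,\dots,1)$ and $Z(u)=\Tr e^{D_uAD_u}$. Then
\[
Z(1)=\Tr\Gamma_+,\qquad Z(0)=1+\Tr\Gamma_-,\qquad
\Gamma_++(0\oplus\Gamma_-)=2D_{\xi/2}\Gamma D_{\xi/2}.
\]
Hence $\Tr\eta(\hat\Gamma)=Z(1)+Z(0)-1-2\Tr(X\Gamma)$ with $X=D_{\xi/2}AD_{\xi/2}$. Klein's inequality, $\Tr\eta(\Gamma)\le\Tr e^X-\Tr(X\Gamma)$, now gives
\begin{equation}
\Tr\eta(\hat\Gamma)-\left[2\Tr\eta(\Gamma)-1\right]\ge Z(1)+Z(0)-2Z(\xi/2).
\label{eq:gain}
\end{equation}

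Let $Q(s)=-(Ae^{sA})_{11}$, with Laplace transform $\hat Q(z)$. The matrix $D_uAD_u$ has the characteristic polynomial of $D_u^2A$, a rank-one perturbation of $A$. Therefore
\[
\det(z-D_uAD_u)=\det(z-A)\bigl[1-(1-u)\hat Q(z)\bigr].
\]
Take the logarithmic derivative for large $z$ and invert the Laplace transform at $s=1$. This gives $Z(u)-Z(1)=\sum_{k\ge1}(1-u)^kQ^{*k}(1)/k$, where $Q^{*k}$ is the $k$-fold convolution. The right side of Eq.~\eqref{eq:gain} therefore equals
\begin{equation}
(\xi-1)\,Q(1)+\sum_{k\ge2}\frac{1-2(1-\xi/2)^k}{k}\,Q^{*k}(1).
\label{eq:series}
\end{equation}
The coefficients with $k\ge2$ are nonnegative because $\xi\ge2-\sqrt2$. The function $Q$ is nonincreasing, so $Q(1)\ge0$ makes every $Q^{*k}(1)$ nonnegative. Thus \eqref{eq:series} is nonnegative if $Q(1)=0$, or if $\xi=1$ and $Q(1)\ge0$.

By continuity in $\xi$, one of these two cases occurs provided that $Q(1)\ge0$ at $\xi=2-\sqrt2$. At that value, Eqs.~\eqref{eq:g2} and \eqref{eq:apriori} give
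\[
\frac{(\Gamma_+^2)_{11}}{(\Gamma_+)_{11}}=\xi m+\frac{2|\bm b|^2}{m}
\le2-\sqrt2\,m+\frac{\lambda^2}{4m^2}<0.97 .
\]
By Jensen's inequality, $-Q(1)=(\Gamma_+\log\Gamma_+)_{11}\le(\Gamma_+)_{11}\log0.97<0$, as required. Equation~\eqref{eq:double} follows from Eqs.~\eqref{eq:exp} and \eqref{eq:gain} and from $\tilde\eta\ge\eta$.

\subsection{Long chains}

Iterate Eq.~\eqref{eq:double}, and take an extremal chain for each $N'=2^pN$. Its number of sites satisfies $E_{N'}\le n\le N'$. So $n\to\infty$ as $p\to\infty$, and
\begin{equation}
\frac{\Tr e^J-\lambda\ell}{n}\ge\frac{E_N-1}{N}>0 .
\label{eq:contra}
\end{equation}
By Eq.~\eqref{eq:apriori} we may pass to a subsequence along which $\nu$ converges, $\sum_kw_k\delta_{\mu_k}\to w$ and $n^{-1}\sum_k\delta_{\mu_k}\to\sigma$. Both limits are probability measures on $[-2.4,2/3]$. From now on $\nu$, $G$ and $W$ denote the limits, and $\Sigma(z)=\int\sigma(d\mu)/(z-\mu)$.

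\textit{The support of $w$ is an interval.} For $|z|>2.4$ we have $K(z)\to0$, because $(J^k)_{1n}=0$ for $k<n-1$. By Eq.~\eqref{eq:quad} and analytic continuation, $H=v-\nu G$ satisfies
\[
H^2=R:=v^2-2\nu W
\]
off the support of $w$. The function $R$ is entire and not identically zero. Equations of this type are familiar for equilibrium measures \cite{DKM}, and the argument below adapts a one-interval criterion from that theory \cite{BDD}.

Since $H^2=R$, the function $G$ is bounded. Stieltjes inversion shows that $w$ has density $\sqrt{\max(-R,0)}/(\pi\nu)$. Its support is thus a finite union of intervals, and $H$ vanishes at their endpoints. In a gap between two intervals, the Cauchy--Schwarz inequality gives $-G'\ge G^2$. Hence
\[
H'+\frac{2vH}{\nu}\ge v'+\frac{v^2}{\nu}=e^z\left(1+z+\frac{z^2e^z}{\nu}\right)>0 .
\]
The last inequality is clear for $z\ge-1$. For $z=-y$ with $1<y\le2.4$, it holds because $y^2e^{-y}/(y-1)$ is decreasing and exceeds $0.37>\nu$ at $y=2.4$. So $H\exp(2\int v/\nu)$ increases strictly across the gap, and $H$ cannot vanish at both ends. The support is therefore one interval $[\alpha_-,\alpha_+]$, and $R$ changes sign only at $\alpha_\pm$.

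\textit{The measure $\sigma$ is an arcsine law.} Multiply the second equation in \eqref{eq:gas} by $1/(z-\mu_k)$ and sum over $k$. At finite $n$ this gives
\[
\sum_k\frac{v(\mu_k)}{z-\mu_k}=\nu\left[G(z)\sum_k\frac1{z-\mu_k}+G'(z)\right].
\]
Dividing by $n$ and taking the limit, we obtain
\[
H\Sigma=U,\qquad U(z)=\int\sigma(d\mu)\,\frac{v(z)-v(\mu)}{z-\mu},
\]
where $U$ is entire and real on the real axis. So $\Sigma^2=U^2/R$ is meromorphic in the plane and behaves as $z^{-2}$ at infinity. It is therefore rational, and its poles are real.

The measure $\sigma$ has no atoms. Indeed, $m_j=\eta(\Gamma)_{jj}\le1$ gives $t_j\ge\lambda/2$, and so $|P'(\mu_k)|\ge\tau\ge(\lambda/2)^{n-1}$ for every $k$. As the spectrum is bounded, a fixed fraction of the eigenvalues cannot gather in an arbitrarily short interval.

It follows that $y\,\Sigma(\mu+\mathrm iy)\to0$ as $y\to0$ for every real $\mu$, so the poles of $\Sigma^2$ are simple. At a simple pole $U^2/R$ changes sign, which is possible only at $\alpha_\pm$. Hence
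\[
\Sigma(z)^2=\frac1{(z-\alpha_-)(z-\alpha_+)} .
\]
This means that $\sigma$ is the law of $\alpha+\kappa\cos\phi$, with $\phi$ uniform on $[0,\pi]$, for some real $\alpha$ and some $\kappa>0$. The identity $\Tr(Je^J)=0$ fixes $\alpha=-\kappa r(\kappa)$. If $n_+$ is the number of positive eigenvalues of $J$, we conclude that
\begin{equation}
\frac{\Tr e^J}{n}\to M(\kappa),\qquad\frac{n_+}{n}\to\frac{d(\kappa)}{\pi}.
\label{eq:limits}
\end{equation}

\textit{Counting eigenvalues.} By Eq.~\eqref{eq:J}, the vector with entries $\sqrt{m_j}\cos(d_1+\dots+d_{j-1})$ is annihilated by the first $n-1$ rows of $J$. It changes sign at most $\ell/\pi+1$ times. By Sturm's oscillation theorem \cite{Teschl}, its number of sign changes equals the number of positive eigenvalues of the leading $(n-1)\times(n-1)$ block of $J$. Interlacing then gives $n_+\le\ell/\pi+2$. Combining this with Eq.~\eqref{eq:limits},
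\[
\limsup\frac{\Tr e^J-\lambda\ell}{n}\le M(\kappa)-\lambda\,d(\kappa)\le0 ,
\]
where the last step is the definition \eqref{eq:c}. This contradicts Eq.~\eqref{eq:contra}. Hence $E_N\le1$ for all $N$, and Lemma~1 is proved. \hfill$\square$

\end{document}
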